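# A short proof of the Devyver–Russ reverse Riesz inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devyver and Russ proved $\|\Delta^{1/2}f\|_p\lesssim\|\nabla f\|_p$ for $q\le p<2$ on a class of doubling manifolds with an $L^q$ Poincaré inequality on remote balls. We give a short, elementary proof that includes the endpoint $p=q$. It uses no heat kernel estimate, Calderón–Zygmund decomposition, partition of unity or square function. The only properties of $\Delta^{1/2}$ we need are the $L^2$ identity and the $L^1$ contractivity of the Poisson semigroup.

## 1. Introduction

Throughout, $M$ is a complete, connected, noncompact Riemannian manifold with distance $d$, measure $\mu$ and Laplacian $\Delta\ge0$. Fix $o\in M$. Put $r(x)=d(o,x)$ and $V(x,s)=\mu(B(x,s))$, and let $f_B$ be the mean of $f$ on a ball $B$. Functions are real valued; the complex case follows by taking real and imaginary parts. The reverse Riesz inequality is

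$$\|\Delta^{1/2}f\|_p\le C\|\nabla f\|_p,\qquad f\in C_c^\infty(M).\tag{RR$_p$}$$

We consider the following hypotheses.

- **(D)** $V(x,2s)\lesssim V(x,s)$ for all $x$ and $s>0$.
- **(RD$_\nu$)** $(R/s)^\nu V(x,s)\lesssim V(x,R)$ for all $x$ and $0<s<R$.
- **(P$_q$)** $\|f-f_B\|_{L^q(B)}\lesssim s\|\nabla f\|_{L^q(B)}$ for smooth $f$ and every *remote* ball $B=B(x,s)$, meaning that $s\le r(x)/2$.
- **(RCE)** There is $\theta\in(0,1)$ with the following property. Every $x$ with $r(x)\ge1$ is joined, by a path of length at most $r(x)/\theta$ in $B(o,r(x)/\theta)\setminus B(o,\theta r(x))$, to the initial point of a geodesic ray contained in $M\setminus B(o,r(x))$.
- **(UE)** The heat kernel satisfies $p_t(x,y)\lesssim V(x,\sqrt t)^{-1}e^{-d(x,y)^2/ct}$.

### Previous results

For $2\le p<\infty$, (RR$_p$) holds on every $M$. This follows by duality from the recent theorem of Chen, Jiang, Li and Li [CJLL]. For $1<p<2$ it can fail [CCFR]. Auscher and Coulhon [AC] proved it for $q<p<2$ under (D) and the $L^q$ Poincaré inequality on *all* balls. The result we reprove is the following.

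**Theorem (Devyver–Russ [DR, Theorem 1.4]).** *Assume (D), (UE), (RCE), (RD$_\nu$) for some $\nu>2$, and (P$_q$) for some $q\in(1,2]$. Then (RR$_p$) holds for all $p\in[q,2)$.*

They also assume the Poincaré inequality on balls of bounded radius centred at $o$. We will not need that assumption.

The proof in [DR] localizes with a partition of unity and splits $\Delta^{1/2}$ into three operators. These are estimated by Littlewood–Paley–Stein theory, a localized Sobolev Calderón–Zygmund decomposition, and Gaussian bounds for $\partial_tp_t$. The errors are absorbed by a Hardy inequality derived from Minerbe's work [Mi]. The interpolation step is written for $p>q$. To reach $p=q$ by that route, one adds a local form of the Keith–Zhong theorem [KZ].

He [He1] gave a different proof under quadratic decay of the Ricci lower bound. More recently he proved [He2, Theorem A] that
$$\|\Delta^{1/2}f\|_p\lesssim\|\nabla f\|_p+\|f/\sigma\|_p$$
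for a positive Lipschitz function $\sigma$ with $\mathrm{Ric}\ge-C\sigma^{-2}$. That proof uses an adapted partition of unity and local heat kernel estimates. Both results are stated in terms of curvature, on which the theorem above makes no assumption.

### What is new

**Theorem 1.** *Assume (D), (RCE), (RD$_\nu$), and (P$_q$) for some $q\ge1$. Then (RR$_p$) holds whenever $1<p<2$ and $q\le p<\nu$.*

For $\nu>2$ this is the full Devyver–Russ theorem, without the hypothesis (UE). For $\nu\le2$, a case left open in [DR, Remark 1.6], it gives the range $p<\nu$. We make no claim for $\nu\le p<2$.

The main contribution is the proof, which rests on one quantity. Let $\mathrm{Lip}_c$ be the space of compactly supported Lipschitz functions. For $f\in\mathrm{Lip}_c$ and $\lambda>0$, set

$$\ell_f(\lambda)=\inf\big\{\mu(\{u\ne f\}) : u\in\mathrm{Lip}_c,\ \operatorname{Lip}u\le\lambda\big\}.$$

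This is the measure of the set on which $f$ must be changed to make it $\lambda$-Lipschitz. Consider the Lusin-type inequality

$$\ell_f(\lambda)\le K\lambda^{-p}\|\nabla f\|_p^p\qquad\text{for all }f\in\mathrm{Lip}_c,\ \lambda>0.\tag{L$_p$}$$

Theorem 1 follows at once from the next two statements.

**Theorem 2.** *Let $1<p<2$. On any $M$, (L$_p$) implies (RR$_p$), with a constant depending only on $p$ and $K$.*

**Proposition 3.** *Assume (D), (RCE), (RD$_\nu$) and (P$_q$). Then (L$_p$) holds for $1\le q\le p<\nu$.*

They are proved in Sections 2 and 3. Section 4 is not needed for Theorem 1. It shows that one may instead keep (UE) and delete (RCE) from the Devyver–Russ theorem, which answers the other question in [DR, Remark 1.6].

### Standard facts used

Write $A=\Delta^{1/2}$ and $P_t=e^{-tA}$. Besides the spectral theorem and the Euclidean Poincaré inequality, we use only the following.

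1. $\mathrm{Lip}_c\subset\operatorname{Dom}A$, and $\|Au\|_2=\|\nabla u\|_2$. Also $\|P_tu\|_1\le\|u\|_1$ for $u\in L^1\cap L^2$, because by subordination $P_t$ is an average of the $L^1$ contractions $e^{-s\Delta}$. See [Gr, St].
2. If $u,v$ are Lipschitz, then $|\nabla u|\le\operatorname{Lip}u$ a.e., and $\nabla u=\nabla v$ a.e. on $\{u=v\}$ [EG]. A $\lambda$-Lipschitz function on a subset of $M$ has a $\lambda$-Lipschitz extension to $M$ (McShane; see [Hei]).
3. Under (D), the maximal function $\mathcal Mh(x)=\sup_{s>0}|h|_{B(x,s)}$ satisfies $\mu(\{\mathcal Mh>t\})\lesssim\|h\|_1/t$ [Hei].

## 2. Proof of Theorem 2

The following lemma replaces all kernel estimates.

**Lemma 4.** *For every $u\in\mathrm{Lip}_c$,*
$$\|Au\|_1\le2\operatorname{Lip}(u)\,\mu(\{u\ne0\}).$$

*Proof.* Let $\Omega=\{u\ne0\}$. Since $\|P_tu\|_1\le\|u\|_1=\int_\Omega|u|$,

$$\int_{M\setminus\Omega}|u-P_tu|=\int_{M\setminus\Omega}|P_tu|\le\int_\Omega\big(|u|-|P_tu|\big)\le\int_\Omega|u-P_tu|.$$

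By the spectral theorem,
$$\|u-P_tu\|_2\le t\|Au\|_2=t\|\nabla u\|_2\le t\operatorname{Lip}(u)\,\mu(\Omega)^{1/2}.$$
The Cauchy–Schwarz inequality now gives

$$\|u-P_tu\|_1\le2\int_\Omega|u-P_tu|\le2t\operatorname{Lip}(u)\,\mu(\Omega).$$

As $t\to0$, $(u-P_tu)/t\to Au$ in $L^2$, hence a.e. along a sequence. Fatou's lemma finishes the proof. ∎

Assume (L$_p$), and let $f\in\mathrm{Lip}_c$ with $\|\nabla f\|_p=1$. In this section implicit constants depend only on $p$.

The function $\ell_f$ is bounded by $\mu(\{f\ne0\})$ and vanishes for $\lambda\ge\operatorname{Lip}f$. Hence $\sum_{k\in\mathbb Z}2^{kp}\ell_f(2^k)<\infty$. For each $k\in\mathbb Z$ choose $u_k\in\mathrm{Lip}_c$ with $\operatorname{Lip}u_k\le2^k$, taking $u_k=f$ when $2^k\ge\operatorname{Lip}f$. Put $\Omega_k=\{u_k\ne f\}$. We choose the $u_k$ so nearly optimal that

$$S:=\sum_{k\in\mathbb Z}2^{kp}\mu(\Omega_k)\le1+\sum_{k\in\mathbb Z}2^{kp}\ell_f(2^k)<\infty.\tag{1}$$

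Let $F_k=\mathbf 1_{\{|\nabla f|\le2^k\}}\nabla f$. Then

$$|\nabla u_k-F_k|\le2^{k+1}\mathbf 1_{\Omega_k}\quad\text{a.e.}\tag{2}$$

Indeed, both vectors have length at most $2^k$. Almost everywhere off $\Omega_k$ we have $\nabla f=\nabla u_k$, so there $|\nabla f|\le2^k$ and $F_k=\nabla u_k$.

### Step 1: $\|Af\|_p^p\lesssim1+S$

Fix $j\in\mathbb Z$. By (2),

$$\|Au_j\|_2^2=\|\nabla u_j\|_2^2\lesssim\|F_j\|_2^2+4^j\mu(\Omega_j).$$

The sum $f-u_j=\sum_{k\ge j}(u_{k+1}-u_k)$ is finite. Its $k$-th term is $3\cdot2^k$-Lipschitz and vanishes off $\Omega_k\cup\Omega_{k+1}$. So Lemma 4 gives

$$\|A(f-u_j)\|_1\lesssim\sum_{k\ge j}2^k\mu(\Omega_k).$$

Apply Chebyshev's inequality at height $2^j$, in $L^2$ to $Au_j$ and in $L^1$ to $A(f-u_j)$:

$$\mu(\{|Af|>2^{j+1}\})\lesssim4^{-j}\|F_j\|_2^2+2^{-j}\sum_{k\ge j}2^k\mu(\Omega_k).$$

Multiply by $2^{jp}$ and sum over $j$. Since $1<p<2$, both geometric series below converge, and

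$$\|Af\|_p^p\lesssim\int_{\{\nabla f\ne0\}}|\nabla f|^2\sum_{j:\,2^j\ge|\nabla f|}2^{j(p-2)}\,d\mu+\sum_k2^k\mu(\Omega_k)\sum_{j\le k}2^{j(p-1)}\lesssim1+S.$$

### Step 2: $S\le C(p,K)$

Inequality (L$_p$) bounds each term $2^{kp}\ell_f(2^k)$. To bound their sum, we apply (L$_p$) to averages of the $u_k$. Let $N\ge1$ be an integer, and set

$$v_j=\frac1N\sum_{i=N+1}^{2N}u_{j-i},\qquad h_j=\frac1N\sum_{i=N+1}^{2N}(u_{j+i}-u_{j-i}).$$

Then $\operatorname{Lip}v_j\le2^{j-1}$, and $f=v_j+h_j$ off $\bigcup_{i>N}\Omega_{j+i}$. If $u\in\mathrm{Lip}_c$ is $2^{j-1}$-Lipschitz, then $v_j+u$ is $2^j$-Lipschitz, and it equals $f$ off $\{u\ne h_j\}\cup\bigcup_{i>N}\Omega_{j+i}$. Therefore

$$\ell_f(2^j)\le\ell_{h_j}(2^{j-1})+\sum_{i>N}\mu(\Omega_{j+i}).$$

Multiply by $2^{jp}$ and sum over $j$. Using (1), (L$_p$) for $h_j$, and $\sum_{i>N}2^{-ip}\le2^{-N}$, we get

$$S\le1+2^pK\sum_j\|\nabla h_j\|_p^p+2^{-N}S.\tag{3}$$

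Let $E_j=\{2^{j-2N}<|\nabla f|\le2^{j+2N}\}$. For $N<i\le2N$ we have $|F_{j+i}-F_{j-i}|\le|\nabla f|\mathbf 1_{E_j}$. So (2) gives

$$|\nabla h_j|\le|\nabla f|\mathbf 1_{E_j}+\frac2N\sum_{|k-j|\le2N}2^k\mathbf 1_{\Omega_k}.$$

At each point the last sum is a sum of distinct powers of $2$, so it is at most twice its largest term. Hence

$$\|\nabla h_j\|_p^p\lesssim\int_{E_j}|\nabla f|^p\,d\mu+N^{-p}\sum_{|k-j|\le2N}2^{kp}\mu(\Omega_k).$$

Each point lies in at most $4N$ of the sets $E_j$, and each $k$ occurs for $4N+1$ values of $j$. Thus $\sum_j\|\nabla h_j\|_p^p\lesssim N+N^{1-p}S$, and (3) becomes

$$S\le1+C_pKN+\big(C_pKN^{1-p}+2^{-N}\big)S.$$

Since $p>1$, we can choose $N=N(p,K)$ so that the bracket is at most $1/2$. As $S<\infty$, it follows that $S\le2+2C_pKN$. Together with Step 1, this proves Theorem 2. ∎

## 3. Proof of Proposition 3

Put $\rho=1+r$, a $1$-Lipschitz function, and $W(R)=V(o,R)$. Let $f\in\mathrm{Lip}_c$. By homogeneity we may assume $\|\nabla f\|_p=1$. Implicit constants may now depend on $M$, $o$ and the exponents, but not on $f$.

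### Two consequences of the hypotheses

We use (RCE) only through the following property.

> **(E)** There is $\theta\in(0,\frac12]$ such that every $x\in M$ can be joined to the set $\{\rho=2\rho(x)\}$ by a path in $\{\rho\ge\theta\rho(x)\}$.

To see that (RCE) implies (E), decrease $\theta$ so that $\theta\le\frac12$. If $r(x)\ge1$, follow the path and then the ray given by (RCE). Along them $\rho\ge1+\theta r(x)\ge\theta\rho(x)$, and $\rho$ is unbounded on the ray. If $r(x)<1$, then $\{\rho\ge\theta\rho(x)\}=M$, which is connected and unbounded.

Next, there is $\kappa\in(0,\frac14]$ such that the $L^q$ Poincaré inequality holds uniformly on all balls $B(x,s)$ with $s\le\kappa\rho(x)$. Call these balls *small*. Indeed, a small ball with $r(x)\ge1$ is remote. Small balls with $r(x)<1$ have radius at most $2\kappa$. By compactness of $\overline{B(o,1)}$, for small $\kappa$ they are uniformly bi-Lipschitz to Euclidean balls through the exponential map.

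The Poincaré inequality extends to $f\in\mathrm{Lip}_c$ by smooth approximation. Suppose $B=B(x,s)$ is small and $B'\subset B$ is a ball of radius at least $\theta s/4$. Then (D), the Poincaré inequality and Hölder's inequality ($q\le p$) give

$$|f_{B'}-f_B|\le\frac1{\mu(B')}\int_B|f-f_B|\lesssim s\Big(\frac1{\mu(B)}\int_B|\nabla f|^p\Big)^{1/p}.\tag{4}$$

### Step 1: decay of averages

Let $B_x=B(x,\kappa\rho(x))$ and $m(x)=f_{B_x}$. We claim that

$$|m(x)|\lesssim\rho(x)\,W(\rho(x))^{-1/p}.\tag{5}$$

Put $R=\rho(x)$ and $\delta=\kappa\theta R/2$. Stop the path in (E) when it first reaches $\{\rho=2R\}$, and subdivide it. This gives points $x=z_0,\dots,z_n$ with

$$\theta R\le\rho(z_i)\le2R,\qquad d(z_i,z_{i+1})\le\delta,\qquad\rho(z_n)=2R.$$

Among all sequences with these properties, take one with $n$ minimal. Then $d(z_i,z_j)>\delta$ for $|i-j|\ge2$, so the balls $B(z_i,\delta/2)$ with $i$ even are disjoint. For every $i$,
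$$B(z_i,\delta/2)\subset B(o,3R)\subset B(z_i,5R),$$
so (D) gives $V(z_i,\delta/2)\gtrsim W(3R)$. Consequently $n\lesssim1$ and $\mu(B_{z_i})\gtrsim W(R)$.

The small balls $B_{z_i}$ and $B_{z_{i+1}}$ have radii in $[2\delta,4\delta/\theta]$, and both contain $B(z_i,\delta)$. Applying (4) twice and using $\|\nabla f\|_p=1$ gives $|m(z_i)-m(z_{i+1})|\lesssim R\,W(R)^{-1/p}$. Summing over $i$, we find that $x_1=z_n$ satisfies

$$\rho(x_1)=2R,\qquad|m(x)-m(x_1)|\lesssim R\,W(R)^{-1/p}.$$

Iterating produces points $x_k$ with $\rho(x_k)=2^kR$. Since $f$ has compact support, $m(x_k)=0$ for large $k$. By (RD$_\nu$),

$$|m(x)|\lesssim\sum_{k\ge0}2^kR\,W(2^kR)^{-1/p}\lesssim R\,W(R)^{-1/p}\sum_{k\ge0}2^{k(1-\nu/p)}.$$

The series converges because $p<\nu$. This proves (5).

### Step 2: a pointwise inequality

Set
$$g=\big(\mathcal M(|\nabla f|^p)\big)^{1/p}+W(\rho)^{-1/p}.$$
We claim that there is a constant $C_0$ such that

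$$|f(x)-f(y)|\le C_0\,d(x,y)\big(g(x)+g(y)\big)\qquad\text{for all }x,y\in M.\tag{6}$$

Sum (4) over the balls $B(x,2^{-i}s)$, $i\ge0$. Since $f$ is continuous, this gives

$$|f(x)-f_{B(x,s)}|\lesssim s\,g(x)\qquad\text{for }0<s\le\kappa\rho(x).\tag{7}$$

Taking $s=\kappa\rho(x)$ and using (5), we get

$$|f(x)|\lesssim\rho(x)\,g(x).\tag{8}$$

Now let $s=d(x,y)>0$, and suppose $\rho(x)\le\rho(y)$.

- If $2s\le\kappa\rho(x)$, the balls $B(y,s)\subset B(x,2s)$ are both small. Then (6) follows from (7) at $x$ and at $y$, together with (4) for this pair of balls.
- If $2s>\kappa\rho(x)$, then $\rho(x)\le\rho(y)\le\rho(x)+s\lesssim s$. Then (6) follows from (8) at $x$ and at $y$.

### Step 3: truncation

We have

$$\mu(\{g>t\})\lesssim t^{-p}\qquad\text{for all }t>0.\tag{9}$$

For the first term of $g$ this is the maximal inequality. For the second, note that $x\in B(o,\rho(x))$. So the set $\{x:W(\rho(x))<a\}$ is covered by balls centred at $o$, each of measure less than $a$. These balls are nested, so the set has measure at most $a$.

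By (6), $f$ is $\lambda$-Lipschitz on $G=\{g\le\lambda/(2C_0)\}$. Let $\tilde u$ be a $\lambda$-Lipschitz extension of $f|_G$ to $M$. The function
$$\phi=\big(\|f\|_\infty-\lambda\,d(\cdot,\operatorname{supp}f)\big)_+$$
is $\lambda$-Lipschitz, has compact support, and satisfies $\phi\ge|f|$. Hence $u=\max(-\phi,\min(\tilde u,\phi))$ is $\lambda$-Lipschitz, has compact support, and equals $f$ on $G$. By (9),

$$\ell_f(\lambda)\le\mu(M\setminus G)\lesssim\lambda^{-p}.$$

This proves Proposition 3, and with it Theorem 1 and the Devyver–Russ theorem. ∎

**Remark.** Suppose (D) holds and the $L^q$ Poincaré inequality holds on all balls. Then the first case of Step 2 gives (6) for all $x,y$, with $g=(\mathcal M(|\nabla f|^p))^{1/p}$, and Step 1 is not needed. So the same argument also proves the theorem of Auscher and Coulhon.

## 4. Complement: removing (RCE) instead of (UE)

**Proposition 5.** *Conditions (D), (UE) and (RD$_\nu$) with $\nu>2$ imply (E). Consequently the Devyver–Russ theorem remains true without (RCE).*

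*Proof.* Let $0<\theta\le\frac14$, and suppose that the path required in (E) does not exist for some $x$. We show that $\theta$ is bounded below. All constants in this proof are independent of $\theta$ and $x$.

Put $R=\rho(x)$ and $s=\theta R$. Then $s>1$, since otherwise $\{\rho\ge s\}=M$. The component $U$ of $\{\rho>s\}$ that contains $x$ does not meet $\{\rho=2R\}$, so it lies in $B=B(o,2R)$. Define
$$\varphi=\mathbf 1_U\min(1,\rho/s-1).$$
Since $\rho=s$ on $\partial U$, this function is $1/s$-Lipschitz. It equals $1$ on $B(x,R/2)$, and its gradient vanishes outside $B(o,2s)$. By (D),

$$\|\varphi\|_2^2\gtrsim W(R),\qquad\|\nabla\varphi\|_2^2\lesssim s^{-2}W(s).$$

Let $t=(LR)^2$ with $L>4$. For $y,z\in B$, (UE) and (RD$_\nu$) give
$$p_t(y,z)\lesssim L^{-\nu}/V(y,4R)\le L^{-\nu}/\mu(B).$$
Also $\|\varphi\|_1^2\le\mu(B)\|\varphi\|_2^2$. So for a large fixed $L$ we have $\langle e^{-t\Delta}\varphi,\varphi\rangle\le\frac12\|\varphi\|_2^2$. By the spectral theorem,

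$$\tfrac12\|\varphi\|_2^2\le\langle\varphi-e^{-t\Delta}\varphi,\varphi\rangle\le t\|\nabla\varphi\|_2^2.$$

Therefore $W(R)\lesssim\theta^{-2}W(\theta R)\lesssim\theta^{\nu-2}W(R)$. Since $\nu>2$, this is impossible for small $\theta$, so (E) holds. The last assertion follows because Section 3 uses (RCE) only through (E). ∎

## 5. Sources of the ideas

- Splitting $f$ at each height into a Lipschitz part, estimated in $L^2$, and a remainder is the scheme of [AC].
- The first inequality in the proof of Lemma 4 is an integrated form of Kato's inequality. The Markov property of the Poisson semigroup replaces kernel bounds in [OSS] and [CJLL] as well. There it is used for the forward inequality, through an obstacle problem.
- Averaging $N$ Lipschitz truncations to gain a factor $N^{1-p}$ is an idea of Keith and Zhong [KZ]. An integrated version with absorption appears in [KLVZ]. Applying it to $\ell_f$, rather than to a sharp maximal function, removes the coverings and stopping times of those proofs.
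- Inequalities of the form (6), their telescoping proof and their use for Lipschitz approximation are classical; see [Ha, HK].
- Controlling long-range terms by $|f|/\rho$ comes from [DR], as does the weak-type bound for $W^{-1/p}$. Chains through annuli are used in [Mi], which also derives connectedness of annuli from a global Poincaré inequality and volume growth. Since Theorem 2 needs only a weak-type input, the pointwise bound (5) suffices in place of the Hardy inequality.
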